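\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{ass}{Assumption}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{cor*}{Corollary}
\numberwithin{equation}{section}
\let\on=\operatorname
\def\R{\mathbb R}
\def\g{\overline g}
\def\Imm{\on{Imm}}
\def\Diff{\on{Diff}}
\def\Adj{\on{Adj}}
\def\vol{\on{vol}}
\def\Tr{\on{Tr}}
\def\Fl{\on{Fl}}
\def\U{\mathcal U}
\def\ph{\varphi}
\def\ip#1{\langle #1\rangle}

\begin{document}

\title[Well-posedness for Sobolev metrics on immersions]
{A short proof of well-posedness for Sobolev metrics on spaces of immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58B20, 58D15, 58J40}

\begin{abstract}
Let $M$ be a closed manifold and $(N,\g)$ a Riemannian manifold. A
reparametrization invariant field $P$ of positive elliptic operators of order
$2p\ge2$ defines the metric
$$G_f(h,v)=\int_M\g(P_fh,v)\vol(f^*\g)$$
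on the space of immersions of $M$ into $N$. We give a short proof of the
theorem of Bauer, Harms and Michor that its geodesic equation is well-posed,
with existence times and normal neighborhoods that do not depend on the
Sobolev order. The proof uses no elliptic theory for operators with non-smooth
coefficients, and it constructs the geodesic flow in a single Sobolev
completion. For $P=1+A\Delta^p$ it needs no variational formula for the
Laplacian. An example shows that, for non-smooth initial data, positivity of
$P$ at smooth immersions is not a sufficient hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

One way to compare two surfaces is to join them by a geodesic in a space of
surfaces and to record its initial velocity. This presupposes that geodesics
are determined by their initial data and that nearby surfaces can be joined.
In finite dimensions both facts follow from the theory of ordinary
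differential equations. On a space of immersions the geodesic equation is a
nonlinear and nonlocal partial differential equation, and they have to be
proven.

\subsection{The theorem considered here}

The main analytic result of Bauer, Harms and Michor \cite[section~6.6]{BHM11}
concerns the metrics $G$ above. It has three parts. The geodesic equation has
unique local solutions in the manifolds $\Imm^{k+2p}$ of Sobolev immersions,
depending smoothly on the data. The mapping $(\pi,\exp)$ is a diffeomorphism
near the zero section. The domains in both statements are independent of $k$,
so that both hold for smooth immersions. All three parts are proven in
section~\ref{so:we}.

\subsection{Origin of the problem and earlier proofs}

Ebin and Marsden \cite{EM70} introduced the method of solving a geodesic
equation as an ordinary differential equation on a Sobolev completion. Michor
and Mumford \cite[section~4.3]{MM07} applied it to plane curves, and
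\cite{BHM11} adapted their argument to general $M$ and $N$.

The proof in \cite{BHM11} has a gap at non-smooth $f$, where $P_f$ has
non-smooth coefficients and the standard theory does not show that it is
invertible. M\"uller \cite{Mu17} extended index theory to differential
operators with Sobolev coefficients, which closed the gap for $N=\R^n$. The
closest earlier work is \cite{BHM20}. There the assumptions of \cite{BHM11} are
replaced by conditions on the completions, one of which is the invertibility of
$P_f$. These conditions are then verified for $(1+\Delta)^p$ and general $N$,
using the theory of Laplacians of Sobolev metrics from \cite{BBHM22}. That work
also treats fractional powers of $1+\Delta$ and real analyticity, which are not
pursued here.

That invariance under reparametrizations preserves regularity was observed in
\cite[section~12]{EM70}. Bruveris \cite{Br17} turned this into a theorem on
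equivariant $C^l$ mappings and applied it to the exponential mapping and its
local inverse.

\subsection{Smooth versus Sobolev immersions}

In \cite{BHM11}, ellipticity and positivity of $P_f$ are assumed for smooth
$f$, but the proof uses them for Sobolev immersions $f$ as well. The theorem
below covers both readings of this assumption. If it is made for Sobolev
immersions, then all conclusions hold on the whole completions. If it is made
for smooth immersions only, then they hold on the space of smooth immersions
and on an open neighborhood of it in the completions. In the second case
nothing more is true in general: section~\ref{la:ex} gives an operator for
which uniqueness fails at a non-smooth immersion.

\subsection{Contributions of this note}

\begin{itemize}
\item The invertibility of $P_f$ at non-smooth $f$ is proven by a limit
argument of a few lines, which replaces the use of \cite{Mu17} or
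\cite{BBHM22}. The point is that $P_f$ is a norm limit of operators with smooth
symbols, whose inverses are bounded modulo compact operators. The argument is
modelled on the classical treatment of the norm closure of the algebra of
pseudo-differential operators \cite{Se65,AS68}. It applies to every $P$ of the
theorem and to every $N$.
\item The spray is constructed for one value of $k$ only. All other values are
reached by the $C^\infty$ case of Bruveris' theorem. That case is proven here
from one identity, without the estimates of \cite{Br17}.
\item For $P=1+A\Delta^p$ the assumptions are checked by counting derivatives
in the Lagrangian. The variations of the connection and of the Laplacian and
the formula for the adjoint \cite[sections~5.8, 5.9, 8.2]{BHM11} are not needed.
\item The set on which the geodesic equation can be solved for the acceleration
is identified exactly, and it is shown that it can be a proper subset of the
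completion.
\end{itemize}

\section{Plan of this note}

The proof of the theorem occupies two sections.
\begin{itemize}
\item Section~\ref{eq} shows that smooth \emph{equivariant mappings} preserve
regularity.
\item Section~\ref{so} derives the geodesic equation of a \emph{Sobolev-type
metric}, inverts $P_f$, and proves the theorem.
\end{itemize}
The other sections contain background and applications.
\begin{itemize}
\item Section~\ref{no} fixes the \emph{notation} and lists the standard facts
that are used.
\item Section~\ref{la} treats metrics defined by the \emph{Laplacian},
including the example of non-uniqueness.
\item Section~\ref{di} treats \emph{diffeomorphism groups}.
\end{itemize}

\section{Notation and standard facts}\label{no}

\subsection{Conventions}\label{no:co}

The manifolds $M$ and $N$ are connected and have no boundary, $M$ is compact of
dimension $m\le\dim N$, and $\g=\ip{\cdot,\cdot}$. Tangent vectors to
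$\Imm=\Imm(M,N)$ at $f$ are vector fields $h,v,w$ along $f$. We write
$g=f^*\g$ and $\vol=\vol(g)$. The second fundamental form of $f$ is $S$, and
$h^\bot$ is the part of $h$ normal to $f$.

The Levi-Civita covariant derivative of $\g$ along mappings is denoted by
$\nabla$. Applied pointwise, it defines a torsion-free, $\Diff(M)$-invariant
covariant derivative on $\Imm$, again denoted by $\nabla$. The first variation
of $\vol$ in the direction $w$ is $\delta(w)\vol$, where
$$\delta(w)=\Tr^g\ip{\nabla w,Tf},\qquad\text{and}\qquad
\delta(w)=-\ip{w,\Tr^gS}\quad\text{if $w$ is normal.}$$

\subsection{Sobolev manifolds}

Let $s>m/2$ be real and let $E$ be a manifold. Then $H^s(M,E)$ is a Hilbert
manifold with tangent bundle $H^s(M,TE)$, in which the smooth mappings are
dense. A closed embedding $E\subset\R^d$ makes it a submanifold of
$H^s(M,\R^d)$. For $s>m/2+1$ the immersions form an open subset $\Imm^s$ of
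$H^s(M,N)$. It is covered by the canonical charts centered at smooth immersions
$f_0$. These use the exponential mapping of $N$ to represent $f$, and the vector
fields along $f$, by sections of $f_0^*TN$. See \cite{Pa68}, and
\cite[section~2]{BHM20} for non-integer $s$. The following facts will be used.
\begin{enumerate}
\item[(S1)] For $s>m/2$, a smooth fiber preserving mapping between open subsets
of vector bundles over $M$ acts smoothly on $H^s$ sections. In particular
$H^s(M,\R)$ is an algebra.
\item[(S2)] Let $X$ be a smooth vector field on $M$ with flow $\ph^X_\tau$, and
let $u\in H^s(M,\R^d)$. Then $\tau\mapsto u\circ\ph^X_\tau$ is continuous in
$H^s$. It is $C^1$ in $H^{s-1}$, with derivative $Xu$ at $\tau=0$.
\item[(S3)] Let $X_1,\dots,X_l$ span every tangent space of $M$. Then $u$ lies
in $H^{s+1}$ if and only if $u,X_1u,\dots,X_lu$ lie in $H^s$, and their $H^s$
norms add up to an equivalent norm on $H^{s+1}$.
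\end{enumerate}
We put $H^\infty=C^\infty$, the projective limit of the spaces $H^{s+j}$. A
mapping which is smooth from $H^{s+j}$ to $H^{s+j}$ for all $j\in\mathbb N$ is
thus smooth for $j=\infty$.

\subsection{Pseudo-differential operators with smooth symbols}

Fix a vector bundle over $M$ and background metrics. Let $T$ be a
pseudo-differential operator of order $d$ and type $(1,0)$ on this bundle, with
principal symbol $\sigma_T$. Put
$$[T]=\limsup_{|\xi|\to\infty}\,|\xi|^{-d}\,|\sigma_T(\xi)|,\qquad\xi\in T^*M.$$
We call $T$ \emph{elliptic with constant} $c>0$ if
$|\sigma_T(\xi)y|\ge c|\xi|^d|y|$ for all $y$ and all sufficiently large $\xi$.
\begin{enumerate}
\item[(P1)] $T:H^{r+d}\to H^r$ is bounded for all $r$. If $T$ is elliptic, and
symmetric and positive for some $L^2$ inner product, then it is invertible.
Its inverse is a pseudo-differential operator of order $-d$ with principal
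symbol $\sigma_T^{-1}$ \cite[sections~7, 8]{Sh87}.
\item[(P2)] There is a constant $C$, independent of $T$, such that
$$C^{-1}[T]\le\inf_{K\text{ compact}}\|T-K\|_{L(H^{r+d},H^r)}\le C[T].$$
\end{enumerate}
For (P2) with $d=r=0$ see \cite{KN65} and \cite[section~3]{Ho67}. The general
case follows by composing with fixed invertible elliptic operators. The right
inequality is what the usual proof of $L^2$-boundedness gives
\cite[section~6]{Sh87}. The left one serves only for the converse statement in
lemma~\ref{so:in}.

\section{Equivariant mappings}\label{eq}

\subsection{Preservation of regularity}\label{eq:re}

Let $E,F$ be manifolds, let $s>m/2$, and let $O\subset\R\times H^s(M,E)$ be
open. Call $\Phi:O\to H^s(M,F)$ \emph{locally equivariant} if for each
$(t,u)\in O$ and each smooth vector field $X$ on $M$
\begin{equation}\label{eq:eq}
\Phi(t,u\circ\ph^X_\tau)=\Phi(t,u)\circ\ph^X_\tau\qquad\text{for all small }\tau.
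\end{equation}
The left side is defined by (S2), so $O$ need not be invariant. The parameter
$t$ may be absent. The following lemma is due to Bruveris \cite{Br17}, and the
idea of differentiating \eqref{eq:eq} to Ebin and Marsden \cite{EM70}.

\begin{lem*}
If $\Phi$ is smooth and locally equivariant, then for $j=1,2,\dots,\infty$ it
restricts to a smooth mapping
$O\cap\big(\R\times H^{s+j}(M,E)\big)\to H^{s+j}(M,F)$.
\end{lem*}

\begin{proof}
Embed $F$ as a closed submanifold of $\R^d$ and view $\Phi$ as a mapping into
$H^s(M,\R^d)$. If $u\in H^{s+1}$, then by (S2) the curve $u\circ\ph^X_\tau$ is
$C^1$ in $H^s(M,E)$, with initial velocity $Tu.X$. Differentiating
\eqref{eq:eq} at $\tau=0$, as an identity in $H^{s-1}$, gives
$$X\big(\Phi(t,u)\big)=d_u\Phi(t,u)(Tu.X).$$
The mapping $u\mapsto Tu.X$ is smooth from $H^{s+1}(M,E)$ to $H^s(M,TE)$. So the
right side is a smooth $H^s$-valued function of $(t,u)\in\R\times H^{s+1}$. By
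(S3), $\Phi$ is smooth from $\R\times H^{s+1}$ to $H^{s+1}$. This restriction
satisfies the hypotheses with $s+1$ in place of $s$, and induction finishes the
proof.
\end{proof}

\section{Sobolev-type metrics}\label{so}

\subsection{Assumptions on $P$}\label{so:as}

Let $p\ge1$ be real, let $P$ be a smooth field of linear operators
$P_f:T_f\Imm\to T_f\Imm$, and let $G_f(h,v)=\int_M\ip{P_fh,v}\vol$. The normal
field $\Adj(\nabla P)(h,v)^\bot$ is defined by
$$\int_M\ip{(\nabla_wP)h,v}\vol=\int_M\ip{w,\Adj(\nabla P)(h,v)^\bot}\vol
\qquad\text{for all normal }w.$$
The assumptions are those of \cite[section~6.6]{BHM11}.

\begin{ass}
The expressions $P_fh$, $(\nabla_vP)h$ and $\Adj(\nabla P)(h,v)^\bot$ exist and
are pseudo-differential operators of order $2p$ in $h$ and $v$ separately. In
canonical charts they arise from $f,h,v$ by composing nonlinear differential
operators and linear pseudo-differential operators, with top order at most $2p$.
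\end{ass}

\begin{ass}
For $f\in\Imm$ the operator $P_f$ is elliptic of order $2p$, and $G_f$ is
symmetric and positive definite.
\end{ass}

\begin{ass}
$P_{f\circ\ph}(h\circ\ph)=(P_fh)\circ\ph$ for all $\ph\in\Diff(M)$.
\end{ass}

Let us spell out the last sentence of assumption~1. A nonlinear differential
operator is a linear one followed by a pointwise mapping, which is understood to
be smooth on all jets that occur, also for Sobolev arguments. The arguments
$f,h,v$ have order $0$. A fixed linear operator adds its order to that of its
input, and a pointwise function of several inputs has the largest of their
orders. No stage of the composition has order above $2p$. This description is
used only to obtain lemma~\ref{so:ex}.

\subsection{Geodesic equation}\label{so:ge}

\begin{lem*}
The geodesic equation of $G$ is
\begin{equation}\label{so:eq}
P_f\nabla_{\partial_t}f_t=Q_f(f_t),
\end{equation}
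where
\begin{align*}
Q_f(h)={}&\tfrac12\Adj(\nabla P)(h,h)^\bot-\tfrac12\ip{Ph,h}\Tr^gS
-Tf.\ip{Ph,\nabla h}^\sharp\\
&-(\nabla_hP)h-\delta(h)Ph.
\end{align*}
Moreover, $Q_{f\circ\ph}(h\circ\ph)=Q_f(h)\circ\ph$ for all $\ph\in\Diff(M)$.
\end{lem*}

After applying $P_f^{-1}$, this is the equation of \cite[section~6.4]{BHM11}.
Its derivation, which uses invariance in the same way as there, is included for
completeness.

\begin{proof}
As $\nabla$ is torsion-free, the first variation of the energy
$\frac12\int G(f_t,f_t)\,dt$ in a direction $w$ vanishing at the end points is
$$\int\Big(\tfrac12(\nabla_wG)(f_t,f_t)-(\nabla_{f_t}G)(f_t,w)
-G(\nabla_{\partial_t}f_t,w)\Big)dt.$$
So it suffices to show that
\begin{equation}\label{so:Q}
\int_M\ip{Q_f(h),w}\vol=\tfrac12(\nabla_wG)(h,h)-(\nabla_hG)(h,w)
\qquad\text{for all }w.
\end{equation}
This also gives the equivariance of $Q$, because $G$ and $\nabla$ are
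invariant. By the product rule,
\begin{equation}\label{so:dG}
(\nabla_wG)(h,v)=\int_M\ip{(\nabla_wP)h+\delta(w)Ph,v}\vol.
\end{equation}
Thus $-(\nabla_hG)(h,w)$ yields the last two terms of $Q$. For normal $w$, the
term $\frac12(\nabla_wG)(h,h)$ yields the first two. For $w=Tf.X$,
differentiate the constant $G(h\circ\ph^X_\tau,h\circ\ph^X_\tau)$ at $\tau=0$.
This gives
$$\tfrac12(\nabla_wG)(h,h)=-G(h,\nabla_Xh)
=-\int_M\big\langle Tf.\ip{Ph,\nabla h}^\sharp,w\big\rangle\vol,$$
which is the third term.
\end{proof}

\subsection{Extension to a Sobolev completion}\label{so:ex}

From now on fix an integer $k_0>m/2$ and put $s=k_0+2p$.

\begin{lem*}
In canonical charts, $P_fh$ and $Q_f(h)$ extend to smooth mappings of
$(f,h)\in T\Imm^s$ with values in $H^{k_0}$. In particular,
$f\mapsto P_f\in L(H^s,H^{k_0})$ is smooth.
\end{lem*}

\begin{proof}
An expression of order $d$ as in assumption~1 is smooth from $H^s$ to $H^{s-d}$.
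This follows by induction on the number of operations, from (P1) for the linear
ones and from (S1) for the pointwise ones, since no exponent drops below
$k_0>m/2$. So the three expressions in assumption~1 are smooth with values in
$H^{k_0}$. The same holds for $Tf$, $g^{-1}$, $S$ and $\nabla h$, which have
order at most $2\le2p$. Now $Q$ is a sum of products of these, and (S1) applies.
Finally, $P_f$ is the partial derivative of $(f,h)\mapsto P_fh$ with respect
to $h$.
\end{proof}

By density, the extensions in different charts agree, they are equivariant and
satisfy \eqref{so:Q}, and $G_f$ is symmetric and positive semidefinite for
every $f\in\Imm^s$.

\subsection{Invertibility of $P_f$}\label{so:in}

Let
$$\U=\{f\in\Imm^s:\ P_f:H^s\to H^{k_0}\text{ is invertible}\}.$$
For $f\in\Imm^s$ call $P_f$ \emph{positive} if $G_f(h,h)>0$ for all nonzero
$h\in T_f\Imm^s$. Call it \emph{elliptic} if $f$ is a limit in $\Imm^s$ of
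smooth immersions $f_j$ such that the $P_{f_j}$ are elliptic with a common
constant. Whenever the principal symbol is defined for Sobolev $f$ and depends
continuously on $f$, as it does for differential operators, this is the usual
notion of ellipticity.

\begin{lem*}
The set $\U$ is open and $\Diff(M)$-invariant, and it contains $\Imm$. It
consists exactly of those $f$ for which $P_f$ is elliptic and positive.
\end{lem*}

\begin{proof}
The first sentence follows from lemma~\ref{so:ex}, assumption~3 and (P1).

Let $P_f$ be elliptic and positive. In a chart around $f$ write $T=P_f$ and
$T_j=P_{f_j}$. Then $T_j\to T$ in $L(H^s,H^{k_0})$. By (P1) the $T_j$ are
invertible and $[T_j^{-1}]$ is bounded in $j$. By (P2) we can write
$T_j^{-1}=B_j+K_j$, with $K_j$ compact and $\|B_j\|$ bounded in $j$. Hence
$$T_j^{-1}T=\big(1+B_j(T-T_j)\big)+K_j(T-T_j).$$
For large $j$ the right side is an invertible operator plus a compact one. So
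$T$ is Fredholm of index zero. It is injective by positivity, and thus
invertible.

Conversely, let $f\in\U$ and take any smooth $f_j\to f$. Then $\|T_j^{-1}\|$ is
bounded, hence so is $[T_j^{-1}]$ by (P2), and $P_f$ is elliptic. If
$G_f(h,h)=0$, then $G_f(h,\cdot)=0$ by the Cauchy--Schwarz inequality. So
$P_fh=0$ and $h=0$.
\end{proof}

\begin{cor*}
Let $f\in\Imm^s$ be a limit of smooth immersions at which, with one constant
$c>0$,
\begin{equation}\label{so:un}
G(h,h)\ge c\int_M|h|^2\vol
\qquad\text{and}\qquad
|\sigma_P(\xi)y|\ge c|\xi|_g^{2p}|y|\quad\text{for large }\xi.
\end{equation}
Then $f\in\U$.
\end{cor*}

\begin{proof}
The first inequality passes to the limit and gives positivity. The second gives
ellipticity, because the metrics $g$ converge uniformly.
\end{proof}

\subsection{Well-posedness}\label{so:we}

For $k=k_0,k_0+1,\dots,\infty$ put $\U^k=\U\cap\Imm^{k+2p}$. This set is open in
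$\Imm^{k+2p}$, and $\U^\infty=\Imm$.

\begin{thm*}
Let $p\ge1$, let $k_0>m/2$, and let $P$ satisfy assumptions 1--3. Then the
following holds for all $k=k_0,k_0+1,\dots,\infty$.
\begin{enumerate}
\item[(a)] For each $h\in T\U^k$ the geodesic equation has a unique maximal
solution in $\U^k$ with $f_t(0)=h$. It depends smoothly on $(t,h)$, and its
interval of existence does not depend on $k$.
\item[(b)] There are open neighborhoods $W\subset D_1$ of the zero section in
$T\U$, and $W'$ of the diagonal in $\U\times\U$, all independent of $k$, such
that $\exp:D_1\cap T\U^k\to\U^k$ is smooth and
$$(\pi,\exp):W\cap T\U^k\to W'\cap(\U^k\times\U^k)$$
is a diffeomorphism.
\end{enumerate}
In particular, \textup{(a)} and \textup{(b)} hold on all of $\Imm(M,N)$. If
$P_f$ is elliptic and positive also for $f\in\Imm^{k_0+2p}$, then
$\U^k=\Imm^{k+2p}$ for every $k$.
\end{thm*}

The proof constructs the geodesic flow and the inverse of $(\pi,\exp)$ for
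$k=k_0$ and applies lemma~\ref{eq:re} to each of them.

\begin{proof}
The last statement is lemma~\ref{so:in}.

(a) Inversion of bounded operators is smooth. So by lemma~\ref{so:ex},
$P_f^{-1}Q_f(h)$ is a smooth mapping $T\U\to T\U$, quadratic in $h$. In a chart,
$\nabla_{\partial_t}f_t$ differs from $f_{tt}$ by a pointwise quadratic
expression in $f_t$. Thus \eqref{so:eq} is the equation of a smooth spray on the
Hilbert manifold $\U$. Its maximal flow is a smooth mapping $\Fl:D\to T\U$,
where $D\subset\R\times T\U$ is open.

Every $\ph\in\Diff(M)$ maps solutions to solutions, because $P$, $Q$ and
$\nabla$ are equivariant. By uniqueness, $D$ is invariant and
$\Fl_t(h\circ\ph)=\Fl_t(h)\circ\ph$. Lemma~\ref{eq:re} with $E=F=TN$ shows that
$\Fl$ restricts to a smooth mapping
$$D\cap(\R\times T\U^k)\to T\U^k.$$
So for $h\in T\U^k$ the maximal solution in $\U$ is a solution in $\U^k$, and it
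depends smoothly on $(t,h)$ there. Any solution in $\U^k$ is also one in $\U$,
which gives uniqueness and maximality.

(b) Let $D_1=\{h:(1,h)\in D\}$, an open set containing the zero section. By (a),
$\exp=\pi\circ\Fl_1$ is smooth on $D_1\cap T\U^k$. Put $\Psi=(\pi,\exp)$. As the
spray is quadratic, $\exp(th)=\pi(\Fl_th)$ for small $t$. So in a chart the
derivative of $\Psi$ at $0_f$ is the isomorphism $(v,h)\mapsto(v,v+h)$.

Let $\|h\|$ be the $H^s$ norm defined by an embedding $N\subset\R^d$. By the
inverse function theorem, each $0_f\in T\U$ has a neighborhood
$$\{h:\ \pi(h)\in V,\ \|h\|<\varepsilon\}\subset D_1,\qquad V\subset\U\text{ open},$$
which $\Psi$ maps diffeomorphically onto an open set. Let $W$ be the union of
these neighborhoods. Two vectors in $W$ with the same image have the same foot
point. A neighborhood containing the longer one then contains both, so they are
equal. Thus $\Psi$ is a diffeomorphism from $W$ onto an open neighborhood $W'$
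of the diagonal.

For $h\in W$ and small $\tau$ we have $h\circ\ph^X_\tau\in W$ by (S2), and
$\Psi(h\circ\ph^X_\tau)=\Psi(h)\circ\ph^X_\tau$. Applying $\Psi^{-1}$ to this
identity shows that $\Psi^{-1}$ is locally equivariant. By lemma~\ref{eq:re}
with $E=N\times N$ and $F=TN$, it maps $W'\cap(\U^k\times\U^k)$ smoothly into
$W\cap T\U^k$. This is the required inverse.
\end{proof}

\section{Metrics defined by the Laplacian}\label{la}

In this section $p\ge1$ is an integer, and $\Delta=\nabla^*\nabla$ is the
Bochner Laplacian of $g$ on $f^*TN$.

\subsection{Counting derivatives}\label{la:co}

A Lagrangian of order $p$ has Euler--Lagrange expressions of order at most $2p$.
This classical remark is all that is needed for assumption~1.

\begin{lem*}
Suppose that $G_f(h,v)$ is the integral of a density which is a smooth function
of the $p$-jet of $(f,h,v)$, bilinear in $(h,v)$. Then $P$ satisfies
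assumption~1.
\end{lem*}

\begin{proof}
Integration by parts shows that $P_fh$ is a nonlinear differential operator of
order at most $2p$ in $(f,h)$. To compute $\nabla_w$ one moves $f(x)$ along the
geodesic of $N$ with initial velocity $w(x)$ and transports the other arguments
parallel to it. These are pointwise operations, so they do not raise the order.
Hence $(\nabla_wP)h$ has order at most $2p$ in $(f,h,w)$. Likewise,
$(\nabla_wG)(h,v)$ is the integral of an expression of order at most $p$ in
$(f,h,v,w)$ which is linear in $w$. At most $p$ integrations by parts give
$$(\nabla_wG)(h,v)=\int_M\ip{w,B_f(h,v)}\vol,$$
with $B$ a differential operator of order at most $2p$ in $(f,h,v)$. By
\eqref{so:dG},
$$\Adj(\nabla P)(h,v)^\bot=B_f(h,v)^\bot+\ip{Ph,v}\Tr^gS,$$
and this has order at most $2p$ as well.
\end{proof}

\subsection{The operator $1+A\Delta^p$}

\begin{thm*}
For $P=1+A\Delta^p$ with $A>0$, theorem~\ref{so:we} holds with
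$\U^k=\Imm^{k+2p}$.
\end{thm*}

\begin{proof}
Put $L=\Delta^q$ if $p=2q$, and $L=\nabla\Delta^q$ if $p=2q+1$. Then
$$G_f(h,v)=\int_M\big(\ip{h,v}+A\ip{Lh,Lv}\big)\vol,$$
where cotangent factors are contracted with $g$. Now $g$, $\vol$ and $\nabla h$
depend on the $1$-jet of $(f,h)$, and $\Delta h$ depends on the $2$-jet. So $Lh$
depends on the $p$-jet, and lemma~\ref{la:co} gives assumption~1. Assumption~3
holds because $\Delta$ is defined by $f$ and $\g$ alone. The principal symbol of
$P_f$ is $A|\xi|_g^{2p}$. Thus assumption~2 holds, and so does \eqref{so:un}
with $c=\min(1,A)$ at every smooth immersion. Corollary~\ref{so:in} gives
$\U=\Imm^s$.
\end{proof}

\subsection{An example of non-uniqueness}\label{la:ex}

\begin{lem*}
Let $M=S^1$, $N=\R^3$, $p=1$ and $k\ge1$. There is a field $P$ satisfying
assumptions 1--3 and an immersion $f_0\in\Imm^{k+2}$ such that $P_{f_0}$ is not
injective and \eqref{so:eq} has infinitely many solutions with $f(0)=f_0$ and
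$f_t(0)=0$.
\end{lem*}

\begin{proof}
Choose $\rho:S^1\to(0,\infty)$ of class $C^{k+2}$ which is smooth on no arc. In
$\R^3=\mathbb C\times\R$ put
$$f_0(\theta)=(\rho(\theta)e^{i\theta},0),\qquad Z=f_0(S^1)+\R e_3.$$
No smooth immersion $(\gamma,z)$ of $S^1$ has its image in $Z$. Indeed, suppose
that $\gamma'\ne0$ at some point. Since $\rho$ is $C^1$, the polar angle
$\theta$ of $\gamma$ has nonzero derivative there, and
$\rho=|\gamma|\circ\theta^{-1}$ is smooth on an arc. So $\gamma$ is constant.
But $z$ has a critical point.

Let $\chi\ge0$ be a smooth function on $\R^3$ with zero set $Z$, and let
$P_f=\chi\circ f+\Delta$. Then
$$G_f(h,v)=\int_{S^1}\Big(\chi(f)\ip{h,v}|f'|+\frac{\ip{h',v'}}{|f'|}\Big)d\theta.$$
Assumption~1 holds by lemma~\ref{la:co}, and assumption~3 is clear. If $h\ne0$
and $G_f(h,h)=0$, then $h$ is constant and $f(S^1)\subset Z$. This is impossible
for smooth $f$, so assumption~2 holds.

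Now let $f\in\Imm^{k+2}$ have its image in $Z$, and let $h$ be constant. As
$\chi$ and $d\chi$ vanish on $Z$, we have $G_f(h,\cdot)=0$ and
$(\nabla_wG)(h,\cdot)=0$ for all $w$. Hence $P_fh=0$, and $Q_f(h)=0$ by
\eqref{so:Q}. Therefore $f(t)=f_0+\beta(t)e_3$ solves \eqref{so:eq} for every
smooth function $\beta$, in particular for all those with
$\beta(0)=\beta'(0)=0$.
\end{proof}

\section{Diffeomorphism groups}\label{di}

For $N=M$ the two readings of assumption~2 give the same result on the
diffeomorphism group. One recovers the theorem of \cite[section~10]{BHM11} as it
is stated there.

\begin{thm*}
Let $N=M$ and let $P$ satisfy assumptions 1--3. Then theorem~\ref{so:we} holds
with $\Diff^{k+2p}(M)$ in place of $\U^k$.
\end{thm*}

\begin{proof}
An immersion of $M$ into itself is a covering, and the number of sheets is
locally constant on $\Imm^s$. So $\Diff^s(M)$ is open and closed in $\Imm^s$, and
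it suffices to show that it lies in $\U$. The operator $P_{\on{Id}}$ is elliptic
and its lowest eigenvalue is positive, so \eqref{so:un} holds at the identity
for some $c>0$. By assumption~3 it holds with the same $c$ at every smooth
diffeomorphism. These are dense in $\Diff^s(M)$, and corollary~\ref{so:in}
applies.
\end{proof}

\end{document}
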